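\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
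\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Fluctuations of a driven interface\\ in a quenched random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quenched Edwards--Wilkinson equation on $\Z^d$, which describes an elastic interface pushed by a constant force through a frozen random medium. It has long been predicted that, once the interface moves, the medium acts at large scales as a thermal noise. We prove this in every dimension $d\ge1$, for every sufficiently large but fixed force, and for a class of bounded media with continuously differentiable paths and exponentially decaying correlations. The velocity converges to a stationary field, and the centred height converges under diffusive scaling to the solution of the additive stochastic heat equation with renormalised coefficients. For disorder of random-field type, the height is therefore asymptotically Gaussian with fluctuations of order $t^{1/4}$ when $d=1$ and $\sqrt{\log t}$ when $d=2$. The main difficulty comes from rare regions in which the interface almost stops. We control them by an induction in which a stability estimate and a large deviation estimate improve each other.\\[.5em]
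\textbf{Keywords:} Driven interfaces, quenched disorder, stochastic heat equation, CLT.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge1$ and consider an interface whose heights $u_x(t)\in\R$, $x\in\Z^d$, evolve according to
\begin{equation}\label{e:main}
\partial_t u_x=(\Delta u)_x+f_x(u_x)+F\;,\qquad u_x(0)=0\;.
\end{equation}
Here $(\Delta u)_x=\sum_{|y-x|=1}(u_y-u_x)$, the driving force $F>0$ is constant, and the pinning forces $f_x\colon\R_+\to\R$ are independent copies of a stationary process. Our hypotheses on this process are collected in Assumption~\ref{ass}. They imply that $f_x$ and $f_x'$ are bounded by a deterministic constant, so that \eqref{e:main} has a unique solution with values in $\ell^\infty(\Z^d)$. They also imply that the integral
\begin{equation}\label{e:Gamma}
\Gamma=2\int_0^\infty\Cov\bigl(f_0(0),f_0(r)\bigr)\,dr\ge0
\end{equation}
converges. The case $\Gamma>0$ is known as random-field disorder. Once the medium is given, the evolution is deterministic.

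Equation \eqref{e:main} is the lattice form of the quenched Edwards--Wilkinson equation \cite{BA,KL}. According to the physics literature \cite{NSTL,NF,CGL,FBKR}, the interface is pinned below a critical force and moves above it, and the large-scale fluctuations of the moving interface are those of the Edwards--Wilkinson equation
\begin{equation}\label{e:EW}
\partial_tU=\nu\Delta U+\sigma\xi\;,\qquad U(0,\cdot)=0\;,
\end{equation}
where $\xi$ is space-time white noise on $\R_+\times\R^d$. Rigorous work on this and related models has concentrated on whether the interface moves. See \cite{DDS} for pinning at small force, \cite{CDL} for its absence at large force, \cite{DS12,DS17} for positivity of the speed, and \cite{BT} for a criterion for ballistic motion. We know of no earlier proof of the predicted fluctuations at a fixed value of $F$, in any dimension.

Our first result is a law of large numbers, together with a variance bound of the predicted order. Write $P_t=e^{t\Delta}$ for the heat semigroup on $\Z^d$.

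\begin{theorem}\label{th:LLN}
Under Assumption~\ref{ass} there are constants $F_0$ and $C$, depending only on $d$ and on the law of the medium, such that the following holds for every $F\ge F_0$. As $T\to\infty$, the field $(t,x)\mapsto\partial_tu_x(T+t)$ converges in law, locally uniformly, to a stationary ergodic field on $\R\times\Z^d$. If $v$ denotes its mean, then $u_x(t)/t\to v$ in $L^2$. Moreover,
\begin{equation}\label{e:width}
\Var\Bigl(\sum_x\phi_xu_x(t)\Bigr)\le\frac CF\int_0^t\|P_s\phi\|_{\ell^2}^2\,ds
\end{equation}
for all $t\ge0$ and $\phi\in\ell^1(\Z^d)$.
\end{theorem}

This is proved in Section~\ref{sec:LLN}. It shows in particular that $\Var u_0(t)$ stays bounded when $d\ge3$. The main result of the article identifies the fluctuations. Set $\hat u=u-\E u$ and, for $\phi\in C_c^\infty(\R^d)$,
\[
U_L(t,\phi)=L^{-\frac{d+2}2}\sum_x\phi(x/L)\,\hat u_x(L^2t)\;.
\]

\begin{theorem}\label{th:CLT}
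Under Assumption~\ref{ass}, and for $F_0$ large enough, every $F\ge F_0$ admits constants $\nu>0$ and $\sigma\ge0$ with
\begin{equation}\label{e:constants}
|\nu-1|\le C/F\;,\qquad\bigl|\sigma-\sqrt{\Gamma/F}\bigr|\le C/F\;,
\end{equation}
such that the following statements hold, $U$ being the solution to \eqref{e:EW}.
\begin{enumerate}
\item For every $d\ge1$, the finite-dimensional distributions of $(U_L(t,\phi))_{t,\phi}$ converge to those of $(U(t,\phi))_{t,\phi}$ as $L\to\infty$.
\item For $d=1$, the finite-dimensional distributions of $L^{-1/2}\hat u_{\lfloor Lx\rfloor}(L^2t)$ converge to those of $U(t,x)$, and $t^{-1/2}\Var u_0(t)\to\sigma^2/\sqrt{2\pi\nu}$.
\item For $d=2$, $\hat u_0(t)/\sqrt{\log t}$ converges in law to a centred Gaussian of variance $\sigma^2/(8\pi\nu)$.
\end{enumerate}
In all three cases the second moments converge as well.
\end{theorem}

\begin{proof}
The constants are constructed in Proposition~\ref{pr:response}, which also gives the bound on $\nu$. The three convergence statements are deduced from Theorem~\ref{th:replace} in Section~\ref{sec:limit}. The bound on $\sigma$ is Proposition~\ref{pr:sigma}.
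\end{proof}

\begin{remark}
If $\Gamma>0$, then \eqref{e:constants} gives $\sigma>0$ for all large $F$. If $\Gamma=0$, we do not determine whether $\sigma$ vanishes.
\end{remark}

\begin{remark}
The physical prediction covers all forces above the depinning threshold and all short-range media, and we do not prove it in this generality. The disorder may have any strength, but $F$ must be large in comparison. Assumption~\ref{ass} is also a real restriction: it excludes Gaussian media, and it does not cover the usual Poisson obstacles.
\end{remark}

\begin{remark}
For $d\le2$, one might expect a growing interface to show KPZ behaviour. The reason why it does not is the statistical tilt symmetry. Since the $f_x$ are independent and stationary, adding an affine function of $x$ to $u$ does not change the law of the equation, so the velocity cannot depend on the slope. We build this symmetry into the proof by using variables in which neither heights nor slopes appear.
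\end{remark}

Let us explain where the difficulty lies. Replacing $u_x(t)$ by $Ft$ inside $f_x$ produces a rapidly oscillating force, close to a constant plus a white noise of variance $\Gamma/F$. This accounts for \eqref{e:constants}. At fixed $F$, however, the error made in the argument of $f_x$ eventually exceeds the correlation length of the medium. We therefore generate the medium as the interface discovers it. This turns \eqref{e:main} into a Markovian system with square-root noise, a reformulation known for Brownian and Ornstein--Uhlenbeck landscapes \cite{ABBM,Dob,LW}. Where the velocity is comparable to $F$, this system forgets perturbations quickly.

The velocity is obtained from the pinning force by a singular integral operator, which is not bounded on $L^\infty$. Even for large $F$, one thus has to allow for slow regions, and a slow region lasting a time $\ell$ may amplify a perturbation by $e^{C\ell}$. We show that a slow region which could not be foreseen a time $\ell$ in advance has conditional probability at most $e^{-cF\ell}$. This beats the amplification and yields a stability estimate. Conversely, the stability estimate up to time $T$ implies the probability bound up to time $T+1$, with the same constants. For this implication we combine Marton's conditioning argument \cite{Marton} with the Girsanov coupling used for transport inequalities in \cite{DGW}. The loop closes because the response is measured in a lower stochastic moment than the perturbation, a device that also appears in the annealed Calder\'on--Zygmund estimates of \cite{DO}.

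Section~\ref{sec:ass} describes the media and the Markovian system. In Section~\ref{sec:LLN} we state the main estimates and deduce Theorem~\ref{th:LLN}, and in Section~\ref{sec:CLT} we deduce Theorem~\ref{th:CLT}. The estimates themselves are proved in Section~\ref{sec:stab}. Appendix~\ref{app} records the facts about the heat kernel that we use.

\section{Assumptions on the Medium}\label{sec:ass}

We take the pinning force to be a smooth function of a contracting diffusion which runs in the height direction.

\begin{assumption}\label{ass}
One has $f_x(r)=f(\zeta_x(r))$, where the $\zeta_x$ are independent stationary solutions to
\begin{equation}\label{e:zeta}
d\zeta=b(\zeta)\,dr+\Sigma(\zeta)\,dW
\end{equation}
with values in a compact convex set $K\subset\R^m$. Here $W$ is a finite-dimensional Brownian motion, the functions $b,\Sigma,f$ are smooth on $\R^m$, and the following hold.
\begin{enumerate}
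\item[(i)] Solutions to \eqref{e:zeta} that start in $K$ remain in $K$.
\item[(ii)] For some $\gamma>0$, one has $2e\cdot\nabla b(\zeta)e+|\nabla\Sigma(\zeta)e|^2\le-\gamma|e|^2$ for all $\zeta\in K$ and $e\in\R^m$.
\item[(iii)] One has $\Sigma^{\mathsf T}\nabla f=0$ on $K$.
\end{enumerate}
\end{assumption}

Matrices carry the Hilbert--Schmidt norm. Since $K$ is convex, (ii) implies
\begin{equation}\label{e:monotone}
2(\zeta'-\zeta)\cdot\bigl(b(\zeta')-b(\zeta)\bigr)+|\Sigma(\zeta')-\Sigma(\zeta)|^2\le-\gamma|\zeta'-\zeta|^2\;,\qquad\zeta,\zeta'\in K\;.
\end{equation}
Two solutions driven by the same noise therefore approach each other exponentially fast in $L^2$. It follows that there is a unique invariant law $\mu$ on $K$, that the stationary solution on $\R$ is a function of the past increments of $W$, and that the covariance in \eqref{e:Gamma} decays exponentially. By (iii) and It\^o's formula, $f_x'=g(\zeta_x)$, where $g=\mathcal Lf$ and $\mathcal L$ is the generator of \eqref{e:zeta}.

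\subsection{Examples}

Condition (iii) can be arranged by a linear smoothing at an arbitrarily small scale.

\begin{proposition}
Let $X$ be a stationary diffusion satisfying (i) and (ii), let $\Phi_1,\Phi_2$ be smooth real-valued functions, and let $\lambda>0$. Then the process
\[
r\mapsto\Phi_2\Bigl(\int_0^\infty\lambda e^{-\lambda s}\,\Phi_1\bigl(X(r-s)\bigr)\,ds\Bigr)
\]
satisfies Assumption~\ref{ass}.
\end{proposition}

\begin{proof}
Let $Y$ be $c$ times the integral, so that $dY=\lambda(c\Phi_1(X)-Y)\,dr$. Take $\zeta=(X,Y)$ and $f=\Phi_2(Y/c)$. Condition (i) holds with $Y$ restricted to $|Y|\le c\sup|\Phi_1|$, the supremum being taken over the state space of $X$. Condition (iii) is clear. The quadratic form in (ii) is at most $-\gamma|e_1|^2+C\lambda c|e_1||e_2|-2\lambda e_2^2$, which is negative definite for small $c>0$.
\end{proof}

For instance, one can take $dX=-4X\,dr+(1-X^2)\,dW$ on $[-1,1]$. If $\Phi_1(X)=X$ and $\Phi_2(Y)=\beta Y$ with $\beta\ne0$, then $\Gamma=\beta^2\Var(X)/2>0$.

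\subsection{Markovian formulation}\label{sec:markov}

From now on $\eps=1/F$. Constants $C,c>0$ depend only on $d$ and on the medium, whereas $C_\eps$ may also depend on $\eps$. We require finitely many times that $\eps$ be small in terms of $d$ and the medium. Points of $\R\times\Z^d$ are written $z=(t,x)$, and $\int dz$ stands for $\sum_x\int dt$. We write $|x|$ for the $\ell^1$ norm, $\|z\|=|t|^{1/2}+|x|$, and $\|Y\|_p=(\E|Y|^p)^{1/p}$.

The variables we have in mind are $a=\eps\,\partial_tu$, $\eta=1+\eps\Delta u$ and $Z_x=\zeta_x(u_x)$. Let $(B_x)_{x\in\Z^d}$ be independent Brownian motions for a filtration $(\CF_t)$. A \emph{shift} is a predictable field $h$ with $\sup_x\E\int_\Lambda|h_x|^2dt<\infty$ for all compact intervals $\Lambda$. Consider the system
\begin{equation}\label{e:SDE}
\begin{aligned}
\partial_ta_x&=(\Delta a)_x+g(Z_x)a_x\;,\qquad\qquad w_x=\sqrt{a_x}\;,\\
dZ_x&=\eps^{-1}a_xb(Z_x)\,dt+\eps^{-1/2}w_x\Sigma(Z_x)(dB_x+h_x\,dt)\;.
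\end{aligned}
\end{equation}
A \emph{solution} is a continuous adapted field with $a_x>0$ and $Z_x\in K$ which satisfies \eqref{e:SDE}, and for which $\E a_x(t)^2$ is bounded uniformly in $x$ and locally uniformly in $t$. Unless a shift is mentioned, $h=0$.

By (iii), the field $\eta=a-\eps f(Z)$ satisfies $\partial_t\eta=\Delta a$, whatever the shift. Hence
\begin{equation}\label{e:Duhamel}
\eta(t)=P_{t-s}\eta(s)+\eps\,\CK\bigl(\one_{[s,\infty)}f(Z)\bigr)(t)\;,\qquad
\CK\phi(t)=\int_{-\infty}^t\Delta P_{t-\tau}\phi(\tau)\,d\tau\;.
\end{equation}
Since $f$ is bounded on $K$, \eqref{e:kernel} gives
\begin{equation}\label{e:log}
\bigl|a_x(t)-(P_{t-s}\eta(s))_x\bigr|\le C\eps\log(2+t-s)\;.
\end{equation}

A solution on $[s,\infty)$ is \emph{flat} if $\eta(s)=1$ and the $Z_x(s)$ are independent with law $\mu$. The first equation in \eqref{e:SDE} then forces $\frac12e^{-C(t-s)}\le a_x(t)\le2e^{C(t-s)}$. Each $Z_x$ is a time change of a solution to \eqref{e:zeta}, and so stays in $K$. On bounded time intervals, we may therefore replace the coefficients by smooth ones with bounded derivatives. Picard iteration, as in \cite{SS}, then gives a unique strong solution. It depends differentiably in $L^2$ on the amplitude of a bounded shift, and the derivative solves the linearised equations.

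\begin{lemma}\label{lem:law}
If $(a,Z)$ is a flat solution started at $0$, then $u(t)=\eps^{-1}\int_0^ta(s)\,ds$ has the law of the solution to \eqref{e:main}.
\end{lemma}

\begin{proof}
We have $\eta=1+\eps\Delta u$, and hence $\partial_tu=\Delta u+f(Z)+F$. In particular,
\begin{equation}\label{e:ballistic}
|u_x(t)-Ft|\le Ct\;.
\end{equation}
The martingales $\eps^{-1/2}\int_0^tw_x\,dB_x$ are orthogonal, and their components have brackets $u_x(t)\to\infty$. By Knight's theorem \cite[Ch.~V]{RY}, applied conditionally on $\CF_0$, they equal $W_x(u_x(t))$ for independent Brownian motions $W_x$ that are independent of $Z(0)$. The processes $\zeta_x=Z_x\circ u_x^{-1}$ solve \eqref{e:zeta} driven by $W_x$. They are therefore independent and stationary, and $u$ solves \eqref{e:main} in the medium that they define.
\end{proof}

By the \emph{canonical space} we mean the space of two-sided Brownian motions $B$, with $\CF_t$ generated by the increments up to time $t$. It carries measure-preserving translations $\theta_z$, and the spatial translations alone are already ergodic. A field $\phi$ on this space is \emph{stationary} if $\phi(\cdot+z)=\phi\circ\theta_z$ for each $z$. Let $Z^\circ$ be the stationary solution to the second equation in \eqref{e:SDE} with $a=1$ and $h=0$. We write $(a^s,Z^s)$ for the flat solution started at time $s$ from $Z^\circ(s)$.

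\section{Law of Large Numbers}\label{sec:LLN}

\subsection{Variations and slow regions}

Fix a solution $(a,Z)$ without shift, called the \emph{reference}, defined for times $t\ge s_0$, where $s_0=-\infty$ is allowed. If $s_0$ is finite, we assume that the reference is flat.

\begin{definition}\label{def:var}
A \emph{variation} of the reference with shift $h$ is a family of continuous adapted fields $(\delta a,\delta w,\delta Z,\delta f,\delta\eta)$ of one of two kinds.
\begin{enumerate}
\item A \emph{difference}: one has $\delta a=a'-a$, $\delta w=w'-w$, $\delta Z=Z'-Z$, $\delta f=f(Z')-f(Z)$ and $\delta\eta=\eta'-\eta$ for a solution $(a',Z')$ with shift $h$.
\item A \emph{linear variation}: one has
\begin{equation}\label{e:linear}
\begin{aligned}
\delta a&=2w\,\delta w\;,\qquad\delta f=\nabla f(Z)\delta Z\;,\qquad\delta\eta=\delta a-\eps\,\delta f\;,\\
\partial_t\delta\eta&=\Delta\delta a\;,\qquad\partial_t\delta a=\Delta\delta a+g(Z)\delta a+a\nabla g(Z)\delta Z\;,\\
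d\,\delta Z&=\eps^{-1}\bigl(a\nabla b(Z)\delta Z+\delta a\,b(Z)\bigr)dt+\eps^{-1/2}w\Sigma(Z)h\,dt\\
&\qquad+\eps^{-1/2}\bigl(w\nabla\Sigma(Z)\delta Z+\delta w\,\Sigma(Z)\bigr)dB\;.
\end{aligned}
\end{equation}
\end{enumerate}
Its size is $V=(|\delta w|^2+|\delta Z|^2)^{1/2}$. We require that, for each compact interval $\Lambda$, the $L^{3/2}$ norms of $V_x(t)$, $\delta\eta_x(t)$ and $(\int_\Lambda V_x^2)^{1/2}$ be bounded uniformly over $x\in\Z^d$ and $t\in\Lambda$. This is automatic for differences.
\end{definition}

For a function $\phi$ on $\Z^d$, set $\loc\phi_x^2=\sum_ye^{-|x-y|}|\phi_y|^2$. The first estimate holds however small the velocity is, and its exponential rate does not depend on $\eps$.

\begin{lemma}\label{lem:growth}
Every variation satisfies, for $s_0\le s\le t$,
\begin{equation}\label{e:growth}
\E\bigl[V_x(t)^2\,\big|\,\CF_s\bigr]\le Ce^{C(t-s)}\Bigl(\eps^{-1}\loc{V(s)}_x^2+\int_s^t\E\bigl[\loc{h(\tau)}_x^2\,\big|\,\CF_s\bigr]d\tau\Bigr)\;.
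\end{equation}
\end{lemma}

We now quantify how long in advance a slowdown at $z=(t,x)$ can be foreseen. Define
\[
\omega_z(z')=(1+\|z-z'\|)^{-d-\frac32}\;,\qquad
I_z(s)=\Bigl(\int_s^t\sum_y\omega_z(\tau,y)\,\bigl|(P_{\tau-s}\eta(s))_y-1\bigr|^{3/2}d\tau\Bigr)^{2/3}.
\]
Note that $I_z(s)$ is $\CF_s$-measurable. By \eqref{e:short} and \eqref{e:weight}, the operators $P_\tau$ with $|\tau|\le1$ are uniformly bounded on each of the spaces $\ell^{3/2}(\omega_z(\tau',\cdot))$, and the weights at times at most $1$ apart are comparable. So, if $t-s\ge1$,
\begin{equation}\label{e:trace}
\sup_{\tau\in[s,t]}\Bigl(\sum_y\omega_z(\tau,y)\,\bigl|(P_{\tau-s}\eta(s))_y-1\bigr|^{3/2}\Bigr)^{2/3}\le CI_z(s)\;.
\end{equation}
For $k\ge0$ and a small constant $\kappa>0$, let
\[
t_k=(t-2^k)\vee s_0\;,\qquad\kappa_k=\kappa\,2^{-k/24}\;,\qquad A_k=A_k(z)=\{I_z(t_k)>\kappa_k\}\;.
\]
If $t_k=s_0$, then $\eta(t_k)=1$ and $A_k$ is empty. By \eqref{e:trace} and \eqref{e:log}, we can fix $\kappa$, depending only on $d$, such that for small $\eps$
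\begin{equation}\label{e:fast}
a_x\ge\tfrac12\quad\text{throughout $[t_0,t]$ on the event $A_0^c$.}
\end{equation}

\begin{definition}
The reference is \emph{regular at $z$} if $\P(\bigcap_kA_k)=0$ and, almost surely,
\[
\P\bigl(A_k\setminus A_{k+1}\,\big|\,\CF_{t_{k+1}}\bigr)\le\exp(-2^k/\eps)\qquad\text{for all $k\ge0$.}
\]
We say that $(R_T)$ holds if every flat solution started at $0$, on every filtered probability space, is regular at all points of $[0,T]\times\Z^d$.
\end{definition}

A shift will enter the estimates through the deterministic function $H\ge0$ given by
\begin{equation}\label{e:H}
H(t,x)^2=\int_{s_0}^t\bigl(e^{-\gamma(t-\tau)/(4\eps)}+\eps e^{-(t-\tau)}\bigr)\,\E\loc{h(\tau)}_x^2\,d\tau\;.
\end{equation}
Writing $\|h\|^2=\E\int|h|^2dz$, we have $\int H^2dz\le C\eps\|h\|^2$.

\begin{lemma}\label{lem:local}
If the reference is regular at $z=(t,x)$, then every variation satisfies
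\begin{equation}\label{e:local}
\begin{aligned}
\|V(z)\|_{3/2}&\le C\|\loc{\delta\eta(t_0)}_x\|_{3/2}+C\sqrt\eps\sum_{k\ge0}e^{-2^k}\|\loc{V(t_k)}_x\|_{3/2}\\
&\qquad+Ce^{-\gamma(t-t_0)/(8\eps)}\|V_x(t_0)\|_{3/2}+CH(z)\;.
\end{aligned}
\end{equation}
\end{lemma}

For a random field on a given time interval we use the norms
\[
\tn\phi_{q,\omega}=\Bigl(\int\omega(z')\,\|\phi(z')\|_{3/2}^q\,dz'\Bigr)^{1/q}
\]
in two cases. The first is $(q,\omega)=(2,1)$, abbreviated to $\tn\cdot_2$. The second is $(q,\omega)=(\frac32,\omega_z)$ for some $z$, abbreviated to $\tn\cdot_z$. By Lemma~\ref{lem:CZ}, $\CK$ is bounded for both.

\begin{proposition}\label{pr:stab}
Assume $(R_T)$, take a flat reference started at $0$, and let $\tn\cdot$ be either of these norms on $[0,T]$. Every variation with $\tn V<\infty$ satisfies
\[
\tn V\le C\bigl(\CN+\tn H\bigr)\;,\qquad\tn{\delta\eta}\le\tn{P_\cdot\,\delta\eta(0)}+C\eps\tn V\;,
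\]
where $C$ does not depend on $T$ or $z$, and
\[
\CN=\tn{P_\cdot\,\delta\eta(0)}+\Bigl(\sum_y\omega(0,y)\bigl(\|\delta\eta_y(0)\|_{3/2}+\sqrt\eps\,\|V_y(0)\|_{3/2}\bigr)^q\Bigr)^{1/q}.
\]
\end{proposition}

The condition $\tn V_z<\infty$ always holds, because $\omega_z$ is summable in space. Lemmas~\ref{lem:growth} and~\ref{lem:local} and Proposition~\ref{pr:stab} are proved in Sections~\ref{sec:growth} and~\ref{sec:local}, without using anything from the rest of the present section.

\subsection{Variance bounds}

Consider $(a^0,Z^0)$ on the canonical space. Call a shift on $\R\times\Z^d$ \emph{simple} if it is bounded and vanishes outside a deterministic compact set. For such an $h$, replace $dB$ by $dB+\lambda h\,dt$, both in \eqref{e:SDE} and in the equation for $Z^\circ$, and differentiate at $\lambda=0$. We call the resulting linear variation the \emph{response} to $h$.

Let $G$ be smooth, let $\psi\in L^1\cap L^2$ be deterministic and supported in $[0,T]\times\Z^d$, and set $X=\int\psi\,G(a^0,Z^0)\,dz$. This random variable is bounded. If $X^\lambda$ is its perturbed value, Girsanov's theorem gives
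\[
\E\Bigl[X^\lambda\exp\Bigl(-\lambda\int h\cdot dB-\frac{\lambda^2}2\int|h|^2dz\Bigr)\Bigr]=\E X\;,
\]
where stochastic integrals include the sum over sites. Differentiating yields the usual integration by parts formula
\begin{equation}\label{e:IBP}
\E\Bigl[X\int h\cdot dB\Bigr]=\int\psi\,\E\,\delta G\,dz\;,
\end{equation}
with $\delta G$ given by the chain rule. By the martingale representation theorem, the integrals $\int h\cdot dB$ with $h$ simple are dense among the centred elements of $L^2$. Therefore $\sqrt{\Var X}$ is the supremum of \eqref{e:IBP} over simple $h$ with $\|h\|\le1$.

\begin{corollary}\label{cor:var}
Assume $(R_T)$. The response to a simple shift satisfies, on $[0,T]$,
\begin{equation}\label{e:response}
\tn V_2\le C\eps^{1/2}\|h\|\;,\qquad\tn{\delta\eta}_2+\tn{\delta a}_2\le C\eps^{3/2}\|h\|\;.
\end{equation}
Every flat solution started at $0$ satisfies, for $\psi$ as above, $0\le s\le T$ and $t\ge s$,
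\begin{align}
\Var\int\psi\,f(Z)\,dz&\le C\eps\int\psi^2dz\;,\label{e:var}\\
\|(P_{t-s}\eta(s))_x-1\|_2&\le C\eps(1+t-s)^{-3/4}\;,\label{e:vareta}\\
\|I_{(t,x)}(s)\|_{3/2}&\le C\eps(1+t-s)^{-1/2}\;.\label{e:varI}
\end{align}
\end{corollary}

\begin{proof}
Apply It\^o's formula and (ii) to the linearised equation for $Z^\circ$. This gives $\frac d{dt}\E|\delta Z_x|^2\le C\E|h_x|^2$ for $t<0$. Since $\delta\eta(0)=0$, we get $\sum_x\E V_x(0)^2\le C\|h\|^2$. Thus $\CN\le C\sqrt\eps\|h\|$, and $\tn V_2<\infty$ by \eqref{e:growth}. Proposition~\ref{pr:stab} now gives \eqref{e:response}. Then \eqref{e:var} follows from \eqref{e:IBP}, because all flat solutions started at $0$ have the same law.

By \eqref{e:Duhamel}, $P_{t-s}\eta(s)-1=\eps\int_0^s\Delta P_{t-\tau}f(Z(\tau))\,d\tau$. This is centred, since $\E f(Z_y(\tau))$ does not depend on $y$. By \eqref{e:var} and \eqref{e:kernel}, its variance is at most $C\eps^3(1+t-s)^{-1-d/2}$, which implies \eqref{e:vareta}. Finally, with $\ell=t-s$, \eqref{e:vareta} and \eqref{e:weight} give
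\[
\E I_z(s)^{3/2}\le C\eps^{3/2}\int_0^\ell(1+\ell-\tau)^{-3/4}(1+\tau)^{-9/8}d\tau\le C\eps^{3/2}(1+\ell)^{-3/4}\;.\qedhere
\]
\end{proof}

The following large deviation estimate is deduced from Proposition~\ref{pr:stab} and Corollary~\ref{cor:var} in Section~\ref{sec:LD}.

\begin{proposition}\label{pr:LD}
Assume $(R_T)$. Let $z=(t,x)$, $k\ge0$ and $s'=t-2^k$, and let $s\in[t-2^{k+1},s')$ satisfy $s'-s\le T$. Then every solution on $[s,\infty)$ satisfies
\[
\P\bigl(I_z(s')>\kappa_k\,\big|\,\CF_s\bigr)\le\exp(-2^k/\eps)\qquad\text{almost surely on $\{I_z(s)\le\kappa_{k+1}\}$.}
\]
The smallness required of $\eps$ does not depend on $T$.
\end{proposition}

\begin{corollary}\label{cor:all}
The property $(R_T)$ holds for all $T$. Flat solutions satisfy $\|a(z)\|_n\le C_n$ for every $n<\infty$, and $\|a(z)-1\|_3\le C\sqrt\eps$, uniformly in $z$.
\end{corollary}

\begin{proof}
If $t\le1$, all the events $A_k$ are empty, so $(R_1)$ holds. Assume $(R_T)$ and let $t\le T+1$. If $t_k=0$, then $A_k$ is empty. Otherwise $t_k\le T$, and Proposition~\ref{pr:LD} applies with $s=t_{k+1}$ and $s'=t_k$. This proves $(R_{T+1})$.

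On $A_k^c$, we have $a(z)\le C(k+1)$ by \eqref{e:trace} and \eqref{e:log}. Since $\P(A_k)\le\sum_{l\ge k}\exp(-2^l/\eps)$, all moments are bounded. By \eqref{e:vareta}, $\|a(z)-1\|_2\le C\eps$, and interpolation with $L^6$ gives the last claim.
\end{proof}

\subsection{Construction of the stationary solution}

\begin{proposition}\label{pr:stat}
There is a stationary solution $(\bar a,\bar Z)$ on the canonical space such that
\begin{equation}\label{e:pullback}
\lim_{s\to-\infty}\Bigl\|\sup_{t\in\Lambda}\bigl(|w^s_x(t)-\bar w_x(t)|+|Z_x^s(t)-\bar Z_x(t)|\bigr)\Bigr\|_n=0
\end{equation}
for all $x$, all compact $\Lambda$ and all $n<\infty$. It is regular at every point.
\end{proposition}

\begin{proof}
Let $s'<s\le t-1$ and $z=(t,x)$. View $(a^{s'},Z^{s'})$ as defining a difference from the reference $(a^s,Z^s)$, and apply Proposition~\ref{pr:stab} on $[s,t]$ with the norm $\tn\cdot_z$. Here $\delta\eta(s)=\eta^{s'}(s)-1$ and $H=0$. By \eqref{e:varI}, \eqref{e:weight} and the moment bounds, $\CN\le C(1+t-s)^{-1/2}$. Using \eqref{e:growth} from each time $\tau\in[t-1,t]$, we obtain
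\[
\|V(z)\|_{3/2}\le C_\eps\int_{t-1}^t\|\loc{V(\tau)}_x\|_{3/2}\,d\tau\le C_\eps\tn V_z\le C_\eps(1+t-s)^{-1/2}\;.
\]
So $(w^s,Z^s)(z)$ is Cauchy in $L^{3/2}$, locally uniformly in $t$. By Corollary~\ref{cor:all} it is Cauchy in every $L^n$. Inserting this into \eqref{e:SDE} and using the Burkholder--Davis--Gundy inequality, we obtain \eqref{e:pullback} and see that the limit satisfies \eqref{e:SDE}. It is stationary because $(a^s,Z^s)(z)\circ\theta_{z'}=(a^{s+t'},Z^{s+t'})(z+z')$.

We check that $\bar a>0$. Since $\bar a\ge0$ and $\partial_t\bar a_x\ge\sum_{|y-x|=1}\bar a_y-C\bar a_x$, a zero of $\bar a$ would force $\bar a$ to vanish everywhere at all earlier times. Spatial ergodicity excludes this, as $\E\bar a=1+\eps\E f(\bar Z)>0$.

The conditional bound required for regularity is Proposition~\ref{pr:LD}. The bound \eqref{e:vareta}, and hence \eqref{e:varI}, passes to the limit. Markov's inequality then shows that $\P(A_k)\to0$.
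\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LLN}]
Realise $u$ as in Lemma~\ref{lem:law}. The field $\partial_tu(T+\cdot)$ has the law of $Fa^{-T}$, which converges to $F\bar a$ by \eqref{e:pullback}. The limit is ergodic, being a stationary function of $B$. It also follows that $\E u_x(t)/t\to v=F\,\E\bar a$. Since $u(t)=Ft+\int_0^tP_{t-s}f(Z(s))\,ds$, the bound \eqref{e:width} is a special case of \eqref{e:var}. It implies $\Var u_x(t)\le Ct$, and the convergence in $L^2$ follows.
\end{proof}

\section{Central Limit Theorem}\label{sec:CLT}

We work on the canonical space. The aim is to show that, on large scales, the pinning force can be replaced by a multiple of the conserved field $\eta$ plus a martingale noise. This is a form of the Boltzmann--Gibbs principle \cite{BR}.

\subsection{Linear response of the stationary solution}

Let $\mathcal H$ be the Hilbert space of stationary shifts, with $\|h\|_{\mathcal H}^2=\E\int_0^1|h_0(t)|^2dt$. Expectations and moments of stationary fields do not depend on the point, which we omit from the notation.

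\begin{proposition}\label{pr:response}
There exist $\alpha\in\R$ with $|\alpha|\le C$ and $j\in\mathcal H$ such that every stationary linear variation of $(\bar a,\bar Z)$ with shift $h\in\mathcal H$ satisfies
\begin{equation}\label{e:linresp}
\E\,\delta f=\alpha\,\E\,\delta\eta+\E[j\cdot h]\;.
\end{equation}
\end{proposition}

\begin{proof}
By stationarity, the terms containing $V$ on the right of \eqref{e:local} are at most $C\sqrt\eps\|V\|_{3/2}$ and can be absorbed. Hence
\begin{equation}\label{e:statV}
\|V\|_{3/2}\le C\|\delta\eta\|_{3/2}+C\sqrt\eps\,\|h\|_{\mathcal H}\;.
\end{equation}
On $[0,T]$, we have $\delta\eta=P_\cdot\,\delta\eta(0)+\eps\CK(\one_{[0,T]}\delta f)$. Take the norm $\tn\cdot_{(T,0)}$ of this identity, apply Lemma~\ref{lem:CZ}, and divide by the norm of the constant $1$. The total weight of $[0,T]\times\Z^d$ diverges with $T$, while that of any fixed time interval tends to zero. Moreover, $\|(P_t\delta\eta(0))_x\|_{3/2}\to|\E\,\delta\eta|$ by the mean ergodic theorem. Letting $T\to\infty$, we get
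\[
\|\delta\eta\|_{3/2}\le|\E\,\delta\eta|+C\eps\|V\|_{3/2}\;.
\]
Together with \eqref{e:statV}, this gives $|\E\,\delta f|\le C(|\E\,\delta\eta|+\|h\|_{\mathcal H})$.

Stationary linear variations form a vector space. The last bound therefore shows that $\E\,\delta f$ is a well-defined bounded linear function of $(\E\,\delta\eta,h)$ on a subspace of $\R\oplus\mathcal H$. Extend it to the whole space without increasing its norm, and apply the Riesz representation theorem.
\end{proof}

We fix such a pair $(\alpha,j)$ and define
\begin{equation}\label{e:defconst}
\nu=1+\eps\alpha\;,\qquad\sigma=\|j\|_{\mathcal H}\;,\qquad N=f(Z^0)-\alpha\eta^0\;.
\end{equation}

\subsection{Replacement of the pinning force}

Consider deterministic functions $\psi_n\in L^1\cap L^2(\R\times\Z^d)$, each supported in a set of the form $[0,T_n]\times\Z^d$. We say that the sequence is \emph{slowly varying} if it is bounded in $L^2$ and if $\|\psi_n(\cdot+z)-\psi_n\|_{L^2}\to0$ for every $z$.

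\begin{theorem}\label{th:replace}
For every slowly varying sequence,
\begin{equation}\label{e:replace}
\lim_{n\to\infty}\Bigl\|\int\psi_n\,(N-\E N)\,dz-\int\psi_n\,j\cdot dB\Bigr\|_2=0\;.
\end{equation}
If also $\|\psi_n\|_{L^2}\to\rho$, then $\int\psi_n(N-\E N)\,dz$ converges in law to a centred Gaussian of variance $\sigma^2\rho^2$, and its variance converges to $\sigma^2\rho^2$.
\end{theorem}

The proof averages over translations, in the spirit of stochastic two-scale convergence in the mean \cite{BMW}. Weak compactness is enough to give the strong convergence \eqref{e:replace}, because we apply it to the dual problem.

\begin{proof}
By \eqref{e:IBP}, it suffices to prove the following. If $h_n$ are simple shifts with $\|h_n\|\le1$, and $\delta_n$ denotes the response to $h_n$, then along a subsequence
\begin{equation}\label{e:dual}
\int\psi_n\,\E\bigl[\delta_nf-\alpha\,\delta_n\eta-j\cdot h_n\bigr]dz\to0\;.
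\end{equation}
The expectation in \eqref{e:dual} is bounded in $L^2(dz)$ by \eqref{e:response}. Since $\psi_n$ vanishes at negative times, slow variation gives $\|\psi_n\one_{t\le R}\|_{L^2}\to0$ for each $R$. We may therefore assume that $\psi_n$ vanishes for $t\le R_n$, for some sequence $R_n\to\infty$.

\smallskip\noindent\textbf{Step 1: compactness.}
For a field $\phi$ defined at positive times, and for $t\ge-R_n$, set
\[
(\CA_n\phi)(z)=\int\psi_n(z')\,\phi(z+z')\circ\theta_{-z'}\,dz'\;.
\]
This operation preserves predictability. Fix a compact interval $\Lambda$. By \eqref{e:growth}, applied from the left endpoint of $t'+\Lambda$, and by \eqref{e:response}, the function
\[
z'\mapsto\Bigl\|\Bigl(\int_{t'+\Lambda}V_{n,x'}(\tau)^2\,d\tau\Bigr)^{1/2}\Bigr\|_{3/2}
\]
is bounded in $L^2(dz')$ over $\{t'+\Lambda\subset\R_+\}$, uniformly in $n$. The Minkowski and Cauchy--Schwarz inequalities then show that, uniformly in the site and in large $n$,
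\begin{itemize}
\item $\CA_n\delta_nw$ and $\CA_n\delta_nZ$ are bounded in $L^{3/2}(\Omega;L^2(\Lambda))$,
\item $\CA_n\delta_n\eta$ is bounded in $L^{3/2}(\Omega\times\Lambda)$,
\item $\CA_nh_n$ is bounded in $L^2(\Omega\times\Lambda)$.
\end{itemize}
These spaces are reflexive. Along a subsequence, the four fields thus converge weakly, at all sites and on all intervals, to predictable limits $\delta w$, $\delta Z$, $\delta\eta$ and $h$.

The difference $(\CA_n\phi)(z+z'')-(\CA_n\phi)(z)\circ\theta_{z''}$ is an average of the same form, with $\psi_n$ replaced by $\psi_n-\psi_n(\cdot+z'')$. It therefore tends to zero in norm, and the limits are stationary.

\smallskip\noindent\textbf{Step 2: the limiting equations.}
Eliminate $\delta a$ and $\delta f$ from \eqref{e:linear}, and test each remaining identity in time against a smooth function supported in $\Lambda$. The result is a finite sum of terms
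\[
\int\chi\,G\,\phi\,dt\qquad\text{or}\qquad\int\chi\,G\,\phi\,dB_x\;.
\]
Here $\chi$ is bounded and deterministic, $\phi$ is a component of $\delta w$, $\delta Z$, $\delta\eta$ or $h$ at some site, and $G$ is a polynomial in $w$ whose coefficients are smooth functions of $Z$. The field $\delta\eta$ only appears in terms of the first type, with constant $G$.

Write these identities for the response $\delta_n$ translated by $z'$, and compose with $\theta_{-z'}$. The coefficient $G$ is then evaluated along $(w^{-t'},Z^{-t'})$, with $t'\ge R_n$. Replace it by its value $\bar G$ along the stationary solution. By the Burkholder--Davis--Gundy and H\"older inequalities, the error in $L^1(\Omega)$ is at most
\[
C\,\|\chi\|_\infty\,\Bigl\|\sup_\Lambda|G-\bar G|\Bigr\|_3\,\Bigl\|\Bigl(\int_\Lambda\phi^2\Bigr)^{1/2}\Bigr\|_{3/2}\;.
\]
By \eqref{e:pullback} and the bounds of Step 1, this error tends to zero after integration against $|\psi_n(z')|$. With the coefficients $\bar G$, each term is a bounded linear map from the predictable elements of the relevant space into $L^1(\Omega)$. It therefore commutes with $\CA_n$ and is weakly continuous.

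It follows that the limits satisfy \eqref{e:linear} around $(\bar a,\bar Z)$, in the sense of distributions in time. Hence $\delta a=2\bar w\,\delta w$, $\delta Z$ and $\delta\eta$ have continuous versions. So does $\delta w$, because $\bar w>0$. The integrability required in Definition~\ref{def:var} follows from Step 1 and stationarity. We have thus obtained a stationary linear variation with shift $h\in\mathcal H$.

\smallskip\noindent\textbf{Step 3: conclusion.}
By slow variation and dominated convergence, the left side of \eqref{e:dual} differs by $o(1)$ from
\[
\int_0^1\E\,\CA_n\bigl(\delta_nf-\alpha\,\delta_n\eta-j\cdot h_n\bigr)(t,0)\,dt\;.
\]
Since $j$ is stationary, $\CA_n(j\cdot h_n)=j\cdot\CA_nh_n$. The coefficient $\nabla f(Z)$ in $\delta_nf$ can be replaced as in Step 2. The expression thus converges to $\E\,\delta f-\alpha\E\,\delta\eta-\E[j\cdot h]$, which vanishes by \eqref{e:linresp}. This proves \eqref{e:replace}.

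The stochastic integral in \eqref{e:replace} is the terminal value of a continuous martingale with total bracket $\int\psi_n^2|j|^2dz$. The functions $\psi_n^2$ are asymptotically translation invariant in $L^1$. By the mean ergodic theorem, the bracket therefore converges to $\sigma^2\rho^2$ in $L^1(\Omega)$. The last statement now follows from the Dambis--Dubins--Schwarz theorem.
\end{proof}

\subsection{Identification of the limit}\label{sec:limit}

Realise $u$ from $(a^0,Z^0)$ as in Lemma~\ref{lem:law}. Since $\eta^0=1+\eps\Delta u$, the definitions \eqref{e:defconst} give the exact identity $\partial_tu=\nu\Delta u+F+\alpha+N$. Consequently,
\begin{equation}\label{e:mild}
\hat u(t)=\int_0^tP_{\nu(t-\tau)}(N-\E N)(\tau)\,d\tau\;.
\end{equation}
In particular, $U_L(t,\phi)=\int\psi_L(N-\E N)\,dz$, where
\[
\psi_L(\tau,y)=L^{-\frac{d+2}2}\,\one_{[0,L^2t]}(\tau)\,\bigl(P_{\nu(L^2t-\tau)}\phi(\cdot/L)\bigr)_y\;.
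\]
By the local limit theorem and \eqref{e:heat}, the functions $L^{(d+2)/2}\psi_L(L^2s,\lfloor Ly\rfloor)$ converge in $L^2(\R^{1+d})$ to $\Psi(s,y)=\one_{[0,t]}(s)\,e^{\nu(t-s)\Delta}\phi(y)$, where $\Delta$ is now the Laplacian of $\R^d$. Translations are continuous on $L^2$, so $\psi_L$ is slowly varying and $\|\psi_L\|_{L^2}\to\|\Psi\|_{L^2}$. The same is true for linear combinations. Since $U(t,\phi)=\sigma\xi(\Psi)$, the first statement of Theorem~\ref{th:CLT} follows from Theorem~\ref{th:replace} and the Cram\'er--Wold device.

For $d=1$, the heat kernel is square integrable over $[0,t]\times\R$. The same argument then applies to $\psi_L(\tau,y)=L^{-1/2}\one_{[0,L^2t]}(\tau)P_{\nu(L^2t-\tau)}(\lfloor Lx\rfloor-y)$. As $\int_0^t(8\pi\nu s)^{-1/2}ds=\sqrt{t/(2\pi\nu)}$, this gives the second statement.

For $d=2$, set $\tilde\psi_t(\tau,y)=\one_{[0,t]}(\tau)P_{\nu(t-\tau)}(y)$. Then
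\[
\|\tilde\psi_t\|_{L^2}^2=\int_0^tP_{2\nu s}(0)\,ds\sim\frac{\log t}{8\pi\nu}\;,
\]
whereas $\|\tilde\psi_t(\cdot+z)-\tilde\psi_t\|_{L^2}$ stays bounded for each $z$ by \eqref{e:heat}. So $\tilde\psi_t/\sqrt{\log t}$ is slowly varying, and the third statement follows.

\subsection{The effective noise strength}

\begin{proposition}\label{pr:sigma}
One has $|\sigma-\sqrt{\eps\Gamma}|\le C\eps$.
\end{proposition}

\begin{proof}
Let $T=n^{d+1}$, and let $\psi_n$ be $n^{-d-1/2}$ times the indicator function of $[0,T]\times\{1,\ldots,n\}^d$. This sequence is slowly varying and has norm $1$, so $\Var\int\psi_nN\,dz\to\sigma^2$. Put $\tilde f=f-\int f\,d\mu$ and drop the superscript $0$. Up to an additive constant,
\[
N=a\tilde f(Z)+G\;,\qquad G=(1-a)\tilde f(Z)-\alpha\eta\;.
\]
For the response to a simple shift,
\[
|\E\,\delta G|\le C\bigl(\|\delta a\|_{3/2}+\|\delta\eta\|_{3/2}+\|1-a\|_3\|V\|_{3/2}\bigr)\;.
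\]
By \eqref{e:IBP}, \eqref{e:response} and Corollary~\ref{cor:all}, the standard deviation of $\int\psi_nG\,dz$ is therefore at most $C\eps$.

For the other term, use the notation from the proof of Lemma~\ref{lem:law}. The function $\chi=\int_0^\infty e^{r\mathcal L}\tilde f\,dr$ is bounded on $K$, and
\[
M_x(r)=\chi(\zeta_x(r))-\chi(\zeta_x(0))+\int_0^r\tilde f(\zeta_x(r'))\,dr'
\]
is a martingale with stationary increments. It differs from the integral by a bounded amount, so $\E[M_x](r)=\Gamma r$. A change of variables gives
\[
\int\psi_n\,a\tilde f(Z)\,dz=\eps\,n^{-d-1/2}\sum_{x\in\{1,\ldots,n\}^d}M_x(u_x(T))+O(n^{-1/2})\;.
\]
Each $M_x$ is a stochastic integral against $W_x$, so $M_x(u_x(\cdot))$ is a stochastic integral against $B_x$. The summands are thus centred and orthogonal. Since $[M_x]$ is increasing, \eqref{e:ballistic} shows that each has variance $\Gamma T(F+O(1))$. The variance of the left side is therefore $\eps\Gamma(1+O(\eps))+o(1)$, and the claim follows.
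\end{proof}

\section{Stability estimates}\label{sec:stab}

\subsection{Growth of variations}\label{sec:growth}

The point of measuring velocities through their square roots is that the heat flow contracts the Hellinger distance. This makes a lower bound on $a$ unnecessary.

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Set $w_*=w\vee w'$ for a difference, and $w_*=w$ for a linear variation. For a difference with $a'\ge a$, write
\begin{align*}
a'b(Z')-ab(Z)&=w_*^2\bigl(b(Z')-b(Z)\bigr)+\delta a\,b(Z)\;,\\
w'\Sigma(Z')-w\Sigma(Z)&=w_*\bigl(\Sigma(Z')-\Sigma(Z)\bigr)+\delta w\,\Sigma(Z)\;.
\end{align*}
If $a'<a$, the same identities hold with $Z'$ in place of $Z$ in the last terms. Note that $|\delta a|\le2w_*|\delta w|$. By \eqref{e:monotone}, or by (ii) in the linear case, the drift of $|\delta Z|^2$ at each site is at most
\[
\eps^{-1}\bigl(-\gamma w_*^2|\delta Z|^2+Cw_*|\delta w||\delta Z|+C|\delta w|^2\bigr)+C\eps^{-1/2}w_*|\delta Z||h|\;.
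\]
Writing $M$ for a generic local martingale, we deduce from Young's inequality that
\begin{equation}\label{e:dZ}
d|\delta Z|^2\le\Bigl(-\frac\gamma{2\eps}w_*^2|\delta Z|^2+\frac C\eps|\delta w|^2+C|h|^2\Bigr)dt+dM\;.
\end{equation}

Next, $|\delta w|^2=\Phi(Y)$ for a smooth convex function $\Phi$ that is homogeneous of degree $1$. For a difference, $Y=(a,a')$ and $\Phi=(\sqrt{a'}-\sqrt a)^2$. For a linear variation, $Y=(a,\delta a)$ and $\Phi=(\delta a)^2/(4a)$. Convexity gives $\nabla\Phi(Y)\cdot\Delta Y\le\Delta\Phi(Y)$, and homogeneity gives $\nabla\Phi(Y)\cdot g(Z)Y=g(Z)\Phi(Y)$. The remaining term in $\partial_t\Phi(Y)$ is $w'\delta w\,(g(Z')-g(Z))$ in the first case, and $w\,\delta w\,\nabla g(Z)\delta Z$ in the second. Hence
\begin{equation}\label{e:dw}
\partial_t|\delta w|^2\le\Delta|\delta w|^2+C|\delta w|^2+\frac\gamma2w_*^2|\delta Z|^2\;.
\end{equation}

Add $\eps$ times \eqref{e:dZ} to \eqref{e:dw}. The terms containing $w_*$ cancel, so that $\mathcal E=|\delta w|^2+\eps|\delta Z|^2$ satisfies
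\[
d\mathcal E_y\le C\Bigl(\sum_{|y'-y|\le1}\mathcal E_{y'}+\eps|h_y|^2\Bigr)dt+dM\;.
\]
For $S_R=\sum_{|y-x|\le R}e^{-|x-y|}\mathcal E_y$, this gives
\[
dS_R\le C\bigl(S_R+\eps\loc h_x^2+\beta_R\bigr)dt+dM\;,\qquad\beta_R=e^{-R}\sum_{|y-x|=R+1}\mathcal E_y\;.
\]
By the integrability in Definition~\ref{def:var}, $\int_s^t\beta_R\to0$ almost surely. Stop when $\int_s^\cdot\beta_R$ reaches a level $\lambda>0$, localise $M$, and apply Gronwall's lemma conditionally on $\CF_s$. Letting first $R\to\infty$ and then $\lambda\to0$, Fatou's lemma yields
\[
\E[\mathcal E_x(t)\,|\,\CF_s]\le Ce^{C(t-s)}\Bigl(\sum_ye^{-|x-y|}\mathcal E_y(s)+\eps\int_s^t\E\bigl[\loc{h(\tau)}_x^2\,\big|\,\CF_s\bigr]d\tau\Bigr)\;.
\]
Since $\eps V^2\le\mathcal E\le V^2$, this proves \eqref{e:growth}.
\end{proof}

\subsection{Contraction at regular points}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Up to a null set, the probability space is covered by $A_0^c$ and the events $E_k=A_k\setminus A_{k+1}$. We bound $V(z)$ on each of them.

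\smallskip\noindent\textbf{The events $E_k$.}
The conditional H\"older inequality gives
\[
\E\bigl[\one_{E_k}V(z)^{3/2}\,\big|\,\CF_{t_{k+1}}\bigr]\le\P(E_k\,|\,\CF_{t_{k+1}})^{1/4}\;\E\bigl[V(z)^2\,\big|\,\CF_{t_{k+1}}\bigr]^{3/4}\;.
\]
By regularity, \eqref{e:growth} and \eqref{e:H}, it follows that
\[
\|\one_{E_k}V(z)\|_{3/2}\le C\eps^{-1/2}\exp\Bigl(C2^k-\frac{2^k}{6\eps}\Bigr)\Bigl(\|\loc{V(t_{k+1})}_x\|_{3/2}+H(z)\Bigr)\;.
\]
For small $\eps$, the prefactor is at most $\sqrt\eps\exp(-2^{k+1})$ for all $k\ge0$. The sum over $k$ is thus bounded by the right side of \eqref{e:local}.

\smallskip\noindent\textbf{The event $A_0^c$.}
Write $\E_0$ for the conditional expectation given $\CF_{t_0}$. For $\tau\in[t_0,t]$,
\[
\delta a(\tau)=P_{\tau-t_0}\delta\eta(t_0)+\eps\,\delta f(\tau)+\eps\int_{t_0}^\tau\Delta P_{\tau-\tau'}\,\delta f(\tau')\,d\tau'\;.
\]
Since $t-t_0\le1$ and $|\delta f|\le CV$, the bounds \eqref{e:short} and \eqref{e:growth} give $\E_0|\delta a_x(\tau)|^2\le C\Xi$, where
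\[
\Xi=\loc{\delta\eta(t_0)}_x^2+\eps\loc{V(t_0)}_x^2+\eps^2\int_{t_0}^t\E_0\loc{h(\tau)}_x^2\,d\tau\;.
\]
The event $A_0^c$ belongs to $\CF_{t_0}$. On it, \eqref{e:fast} shows that $w_*^2\ge\frac12$ and $|\delta w|^2\le2|\delta a|^2$ at the site $x$, throughout $[t_0,t]$. Integrating \eqref{e:dZ}, we find that on $A_0^c$
\[
\E_0V(z)^2\le C\Xi+e^{-\gamma(t-t_0)/(4\eps)}V_x(t_0)^2+C\int_{t_0}^te^{-\gamma(t-\tau)/(4\eps)}\,\E_0|h_x(\tau)|^2d\tau\;.
\]
Take square roots and then $L^{3/2}$ norms, and bound the terms containing $h$ by their $L^2$ norms. By the conditional Jensen inequality, this bounds $\|\one_{A_0^c}V(z)\|_{3/2}$ by the right side of \eqref{e:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:stab}]
The bound on $\delta\eta$ follows from $\delta\eta=P_\cdot\,\delta\eta(0)+\eps\CK(\one_{[0,T]}\delta f)$ and Lemma~\ref{lem:CZ}.

Now take the $L^q(\omega)$ norm of \eqref{e:local} over $[0,T]\times\Z^d$. We have $\|\loc\phi_x\|_{3/2}\le\sum_ye^{-|x-y|/2}\|\phi_y\|_{3/2}$. By \eqref{e:weight}, this convolution is bounded on $L^q(\omega)$, and a time translation by $2^k$ has norm at most $C2^{k(d+2)}$. The times $t<2^k$, for which $t_k=0$, contribute at most $C2^{k(d+3)}$ times the $\ell^q(\omega(0,\cdot))$ norm of the initial value. Both factors are summable against $e^{-2^k}$.

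The third term in \eqref{e:local} is at most $C\sqrt\eps\|V_x(t-1)\|_{3/2}$ when $t\ge1$. When $t<1$, it equals $Ce^{-\gamma t/(8\eps)}\|V_x(0)\|_{3/2}$, and integration in time produces a factor $\eps^{1/q}\le\sqrt\eps$. Altogether,
\[
\tn V\le C\bigl(\CN+\tn{\delta\eta}+\sqrt\eps\,\tn V+\tn H\bigr)\le C\bigl(\CN+\sqrt\eps\,\tn V+\tn H\bigr)\;.
\]
Since $\tn V$ is finite, it can be absorbed into the left side for small $\eps$.
\end{proof}

\subsection{The cost of an unforeseen slowdown}\label{sec:LD}

We use the following form of Girsanov's theorem, see \cite{Leo}. Suppose that $B$ is a family of independent Brownian motions under $\P'$, and that $\Q$ has finite relative entropy $\operatorname{Ent}(\Q|\P')$. Then there is a predictable field $h$ with $\E_\Q\int|h|^2dz\le2\operatorname{Ent}(\Q|\P')$ such that $B-\int h\,dt$ is a family of independent Brownian motions under $\Q$.

\begin{proof}[Proof of Proposition~\ref{pr:LD}]
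Denote the given solution by $(a',Z')$ and its functional by $I_z'$. Put $\ell=2^k$ and $A=\{I'_z(s')>\kappa_k\}$. Suppose, for a contradiction, that the $\CF_s$-measurable event
\[
S=\{I_z'(s)\le\kappa_{k+1}\}\cap\{\P(A\,|\,\CF_s)>e^{-\ell/\eps}\}
\]
has positive probability. Let $\P'=\P(\cdot\,|\,S)$, and let $\Q$ have density $\one_A/\P(A\,|\,\CF_s)$ with respect to $\P'$. This density is bounded by $e^{\ell/\eps}$, so $\operatorname{Ent}(\Q|\P')\le\ell/\eps$. Almost surely under $\Q$,
\begin{equation}\label{e:underQ}
I_z'(s)\le\kappa_{k+1}\qquad\text{and}\qquad I_z'(s')>\kappa_k\;.
\end{equation}

From here on, all norms refer to $\Q$. With respect to the Brownian motions $\tilde B=B-\int h\,dt$, the pair $(a',Z')$ is a solution with shift $h$, and $\|h\|^2\le2\ell/\eps$. Enlarge $\CF_s$ by independent random variables of law $\mu$. Use them to build a flat solution $(a,Z)$ started at $s$ and driven by $\tilde B$, and denote its functional by $I_z$. Since $s'-s\le T$, we can apply Proposition~\ref{pr:stab} to the difference of the two solutions on $[s,s']$, with the norm $\tn\cdot_z$.

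By \eqref{e:weight}, on $[s,s']\times\Z^d$ we have
\[
\sum_y\omega_z(\tau,y)\le C\ell^{-3/4}\;,\qquad\int\omega_z\le C\ell^{1/4}\;,\qquad\sup\omega_z\le\ell^{-5/4}\;.
\]
At the initial time, $\delta\eta(s)=\eta'(s)-1$. Also $V(s)\le C(1+|\delta\eta(s)|)$, because $a(s)\ge\frac12$. So \eqref{e:underQ} and \eqref{e:trace} give $\CN\le C(\kappa_{k+1}+\ell^{-1/2})$. By H\"older's inequality,
\[
\tn H_z\le\Bigl(\int\omega_z\Bigr)^{1/6}(\sup\omega_z)^{1/2}\Bigl(\int H^2\Bigr)^{1/2}\le C\ell^{\frac1{24}-\frac58+\frac12}=C\ell^{-1/12}\;.
\]
Recall that $\kappa_k=\kappa\ell^{-1/24}$, with $\kappa$ depending only on $d$. We conclude that $\tn V_z\le C\kappa_k$.

For $\tau\ge s'$, \eqref{e:Duhamel} gives the decomposition
\[
P_{\tau-s'}\eta'(s')-1=\bigl(P_{\tau-s}\eta'(s)-1\bigr)+\bigl(P_{\tau-s'}\eta(s')-1\bigr)+\eps\,\CK(\one_{[s,s']}\delta f)(\tau)\;.
\]
Take the norm $\tn\cdot_z$ over $[s',t]$. The first term contributes at most $\kappa_{k+1}$, by \eqref{e:underQ}. The second contributes $\|I_z(s')\|_{3/2}$, which is at most $C\eps\ell^{-1/2}$ by \eqref{e:varI}. That bound is available since $s'-s\le T$. The third contributes at most $C\eps\kappa_k$, by Lemma~\ref{lem:CZ}. Therefore
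\[
\|I_z'(s')\|_{3/2}\le\bigl(2^{-1/24}+C\eps\bigr)\kappa_k\;,
\]
with $C$ independent of $k$, $z$ and $T$. For small $\eps$ the right side is less than $\kappa_k$, which contradicts \eqref{e:underQ}.
\end{proof}

\appendix

\section{Bounds on the kernel}\label{app}

Write $P_t(x)$ for the kernel of $P_t$, and $\nabla$ for a discrete gradient. Integration by parts in the Fourier representation gives the standard bounds
\begin{equation}\label{e:heat}
|\partial_t^l\nabla^iP_t(x)|\le C_{i,l,n}\,(1+t)^{-\frac{d+i}2-l}\Bigl(1+\frac{|x|}{\sqrt{1+t}}\Bigr)^{-n}\;,\qquad t\ge0\;,
\end{equation}
for all $i,l,n\ge0$. In particular,
\begin{equation}\label{e:kernel}
\|\Delta P_t\|_{\ell^1}\le C(1+t)^{-1}\;,\qquad\|\Delta P_t\|_{\ell^2}^2\le C(1+t)^{-2-d/2}\;.
\end{equation}
Since $\Delta$ is bounded and has finite range, the exponential series defines $P_t$ for negative times as well, and it shows that
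\begin{equation}\label{e:short}
|P_t(x)|+|\Delta P_t(x)|\le Ce^{-2|x|}\;,\qquad|t|\le1\;.
\end{equation}
It follows directly from the definition that the weights satisfy
\begin{equation}\label{e:weight}
\omega_z(z_1)\le(1+\|z_1-z_2\|)^{d+2}\,\omega_z(z_2)\;,\qquad\sum_y\omega_z(\tau,y)\asymp(1+|t-\tau|)^{-3/4}\;.
\end{equation}

\begin{lemma}\label{lem:CZ}
For random fields on $\R\times\Z^d$ with bounded support in time, one has $\tn{\CK\phi}_2\le C\tn\phi_2$ and $\tn{\CK\phi}_z\le C\tn\phi_z$. The constant depends only on $d$.
\end{lemma}

\begin{proof}
With the distance $\|z-z'\|$ and the measure $dz$, the set $\R\times\Z^d$ is a space of homogeneous type. Its balls of radius $r$ have volume comparable to $r^2(1+r)^d$. The symbol of $\CK$ is $-\lambda(p)/(i\tau+\lambda(p))$, where $\lambda\ge0$ is the symbol of $-\Delta$. So $\CK$ is bounded on $L^2$.

Split the kernel $\one_{t>0}\Delta P_t(x)$ by a smooth cutoff in time, into a part supported in $t\le1$ and a part supported in $t\ge\frac12$. The first part is bounded for both norms, by \eqref{e:short} and \eqref{e:weight}. By \eqref{e:heat}, the second part satisfies the size and smoothness conditions of a Calder\'on--Zygmund kernel. We use two facts about $L^2$-bounded operators with such kernels.

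First, they are bounded on $L^p(\omega)$ for $1<p<\infty$ and every Muckenhoupt $A_p$ weight $\omega$, with a norm controlled by the $A_p$ constant, see \cite{AV}. Since $d+\frac32<d+2$, the functions $\omega_z$ are $A_1$ weights, uniformly in $z$. The case $p=\frac32$ and Fubini's theorem give the bound for $\tn\cdot_z$.

Second, if such an operator is bounded on $L^p(dz;E)$ for a Banach space $E$ and one $p\in(1,\infty)$, then it is bounded for all $p\in(1,\infty)$, see \cite{GLY}. For $E=L^{3/2}(\Omega)$, the case $p=\frac32$ follows from Fubini's theorem. The case $p=2$ is the bound for $\tn\cdot_2$.
\end{proof}

\end{document}
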